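\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Observation}{Observation}
\newtheorem*{MainResult}{Main Result}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\G{\mathbb G}
\def\cS{\mathcal S}
\def\e{\mathbf e}

\begin{document}

\begin{center}
{\large\bf Three solutions to the generalized Pillai equation $\pm ra^x\pm sb^y=c$}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $N$ count the solutions of $\pm ra^x\pm sb^y=c$ in nonnegative integers $x,y$. Scott and Styer proved that $N\le3$ outside finitely many families, and gave explicit infinite classes with three solutions. They call the other cases of three solutions anomalous. We prove that, if the prime factors of $a$ lie in a given finite set, then for arbitrary $b,c,r,s$ we have $N\le2$ outside those classes and finitely many further families. With no condition on $a$, the number of anomalous basic forms with $\max(a,b)\le X$ is $O(X^\varepsilon)$. We also show that, with finitely many effectively computable exceptions, the anomalous cases correspond exactly to the solutions of two equations of Goormaghtigh type. The $abc$ conjecture implies that there are only finitely many of them.
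\end{abstract}

\section{Introduction}

Fix integers $a,b>1$ and $c,r,s>0$, and let $N$ count the quadruples $(x,y,u,v)$, with integers $x,y\ge0$ and $u,v\in\{0,1\}$, for which
$$(-1)^ura^x+(-1)^vsb^y=c. \eqno{(1)}$$
After work of Shorey \cite{Sh2} and Le \cite{Le}, the following bounds were obtained.

(A) At most three solutions have $x,y\ge1$ and $(u,v)=(0,1)$ if $\gcd(ra,sb)=1$ (He and Togb\'e \cite{HT}).

(B) At most two solutions have $x,y\ge1$ if $\gcd(ra,sb)=1$, with finitely many exceptions (Scott and Styer \cite{SS1}).

(C) With no restrictions, $N\le3$ outside finitely many effectively computable families, while infinitely many families have $N=3$ (Scott and Styer \cite{SS2}).

(D) All the exceptions in (C) are derived from nine explicit equations (Scott and Styer \cite{SS3}).

To go beyond (C) and (D) one must say when three solutions occur. Several infinite classes are constructed in \cite{SS2}, and 14 anomalous cases outside these classes are reported there, with no upper bound for the number of such cases. We give such bounds. We begin with the terminology of \cite{SS2}.

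A {\it set of solutions} is a choice of $(a,b,c,r,s)$ together with three or more solutions of (1). We call it a {\it triple} if it lists three. Two sets of solutions are in the same {\it family} if they give the same set of pairs $(ra^x/c,\,sb^y/c)$. Each family has exactly one {\it basic form}, in which $a$ and $b$ are not perfect powers, the least $x$ and the least $y$ are zero, and $\gcd(r,sb)=\gcd(s,ra)=1$ \cite[Lemma 1]{SS2}. Exchanging $(a,r,x)$ with $(b,s,y)$ gives the {\it associate} of a set of solutions.

We view a solution as the point $(\alpha,\beta)=((-1)^ua^x,(-1)^vb^y)$ of the line $r\alpha+s\beta=c$. The points determine the line, and two numbers with sum 1 are determined by their absolute values. This gives

\begin{Observation}
Two triples are in the same family exactly when one arises from the other by multiplying every $\alpha$ by one nonzero constant and every $\beta$ by another.
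\end{Observation}

By a {\it pair} we shall mean $(A,P)=(\pm a^k,\pm a^m)$, with $a>1$, $0\le k\le m$ and independent signs, such that $1,A,P$ are distinct. Put
$$\lambda(A,P)=\frac{P-1}{A-1},\qquad [m]_T=\frac{T^m-1}{T-1}.$$
Suppose two pairs $(A,P)$ and $(B,Q)$ satisfy one of
$$\lambda(A,P)=\lambda(B,Q),\qquad A\ne B, \eqno{(2)}$$
$$\lambda(A,P)+\lambda(B,Q)=1,\qquad AB\ne1. \eqno{(3)}$$
Then they define a family of triples, since, respectively,
$$(1,1),\ (A,B),\ (P,Q)\quad\hbox{lie on}\quad (B-1)\alpha-(A-1)\beta=B-A, \eqno{(4a)}$$
$$(1,B),\ (A,1),\ (P,Q)\quad\hbox{lie on}\quad (B-1)\alpha+(A-1)\beta=AB-1. \eqno{(4b)}$$
We single out five classes of such pairs, writing $\lambda=\lambda(A,P)$:

\medskip
(i) $2\lambda\in\Z$, $B=-1$, and $Q=\pm(2\lambda-1)$;

(ii) $\lambda\in\Z$, $B=\lambda-1$ or $-\lambda$, and $Q=B^2$;

(iii) $B=-1-A$, $P=A^3$, $Q=B^3$;

(iv) $A=-3$, $P=3^{2j}$, $2B+1=\pm3^j$, $Q=B^3$;

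(v) $A=\pm2^j$, $P=2A$, $B=2A-1$, $Q=-B$.
\medskip

\noindent
Note that (i) and (ii) contain every solution of (2) or (3) with $B=-1$ or $Q=B^2$. Up to finitely many degenerate members, (i)--(v) are the classes (57), (58) and (84)--(89) of \cite{SS2} in different notation. A triple is {\it regular} if it or its associate lies in a family given by (i)--(v). Otherwise it is {\it anomalous}.

\begin{MainResult}
Let $\cS$ be a finite set of primes. If all prime factors of $a$ lie in $\cS$, then, whatever $b,c,r,s$ may be, $N\le2$ unless the solutions of (1) form a regular triple or belong to one of a finite number of families depending only on $\cS$.

With no condition on $a$, for every $\varepsilon>0$ there are $O_\varepsilon(X^\varepsilon)$ anomalous triples in basic form with $\max(a,b)\le X$.
\end{MainResult}

No coprimality is assumed, and the count places no bound on $c,r,s$ or the exponents. The regular triples have to be excluded: class (ii) gives infinitely many families for each $a$, and class (iii) gives $\gg X$ basic forms with $\max(a,b)\le X$.

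The Main Result combines (C) with Theorems 1, 2 and 3, proved in Sections 3, 4 and 5. Theorem 1 identifies the anomalous triples, up to an effectively computable finite set of families, with solutions of
$$\frac{T^m-1}{T-1}=\frac{U^n-1}{U-1}, \eqno{(5)}$$
$$\frac{T^m-1}{T-1}+\frac{U^n-1}{U-1}=1 \eqno{(6)}$$
in integers with $|T|,|U|\ge2$ and $m>n\ge3$. For example, $[13]_2=[3]_{90}$ gives three solutions of $89\cdot2^x-90^y=88$, and the largest anomalous case in \cite{SS2} comes from $[4]_{-1477}+[3]_{56744}=1$.

For positive $T$ and $U$, (5) is Goormaghtigh's equation; see \cite{BGM} for its history. Balasubramanian and Shorey \cite{BS} proved, effectively, that it has finitely many solutions when both bases are composed of given primes. Theorem 2 restricts only one base, but is ineffective.

We do not prove unconditionally that the total number of anomalous families is finite. By Theorem 1, this would imply that Goormaghtigh's equation has finitely many solutions, which is an open problem. Theorem 4 deduces it from the $abc$ conjecture.

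\section{Preliminary Lemmas}

All constants in Sections 2 and 3 are effectively computable, apart from the bound implicit in Lemma 4(b), which is not used for Theorem 1. For a fraction in lowest terms we write $h(p/q)=\log\max(|p|,|q|)$.

The first lemma is contained in Lemma 12 of \cite{SS2}, whose only infinite list of exceptions is class (v).

\begin{Lemma}
Outside finitely many explicit families, an anomalous triple can be numbered so that $x_3>\max(x_1,x_2)$ and $y_3>\max(y_1,y_2)$.
\end{Lemma}

The {\it reduced base} of a pair $(A,P)$ is the generator $a>1$ of the multiplicative group generated by $|A|$ and $|P|$.

\begin{Lemma}
Let $(A,P)$ be a pair with reduced base $a$, and let $q$ be the denominator of $\lambda(A,P)$. Then $q=|A-1|/f$ for a positive integer $f\le a+1$. If $P$ is not a power of $A$, then $|A|\le(q+1)^2$.
\end{Lemma}

\begin{proof}
Take $f=\gcd(A-1,P-1)$. Every element of the group generated by $A$ and $P$ is congruent to 1 modulo $f$. If this group contains $-1$, then $f\le2$. Otherwise it is generated by $a$ or by $-a$, so $f\le a+1$; and here $|A|\ge a^2$ unless $P$ is a power of $A$. So if $P$ is not a power of $A$ we have $f\le|A|^{1/2}+1$ in both cases, whence $q\ge|A|^{1/2}-1$.
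\end{proof}

We use the following case of Matveev's theorem \cite{Ma}. Let $\gamma_1,\gamma_2,\gamma_3$ be nonzero rationals, let $E\ge3$, and let $n_1,n_2,n_3$ be integers with $|n_i|\le E$ and $\prod\gamma_i^{n_i}\ne1$. Then
$$-\log\Big|\prod\gamma_i^{n_i}-1\Big|\le C\log E\,\prod(1+h(\gamma_i)) \eqno{(7)}$$
for an absolute constant $C$.

\begin{Lemma}
Let $P=\pm a^m$ and $Q=\pm b^n$ satisfy $\rho P+\sigma Q=\tau$, where $\rho,\sigma,\tau$ are nonzero integers. If $a,b,|\rho|,|\sigma|,|\tau|\le X$, then $\log|PQ|\ll(\log X)^4$.
\end{Lemma}

\begin{proof}
Put $E=3+2\log|PQ|$. Applying (7) to $-\sigma Q/(\rho P)$ gives $\log|P|\ll(\log X)^3\log E$. The same holds for $Q$, so $E\ll(\log X)^3\log E$.
\end{proof}

Throughout, $g$ denotes either of the polynomials $g(y)=[n]_y$ and $g(y)=1-[n]_y$, so that (5) and (6) both read $[m]_T=g(U)$. For (5), part (b) of the next lemma is due to Davenport, Lewis and Schinzel \cite{DLS}.

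\begin{Lemma}
(a) For $m\ge3$, the derivative of $[m]_x$ has simple zeros, and $[m]_x$ takes distinct values at them.

(b) For fixed $m>n\ge3$, the curve $[m]_x=g(y)$ has finitely many integer points.

(c) For $m>n\ge3$, $d,d'\ge1$ and any signs, $[m]_{\pm x^d}-g(\pm y^{d'})$ is irreducible over $\C$.
\end{Lemma}

\begin{proof}
(a) Let $F(x)=[m]_x$. Then
$$\Phi(x):=(x-1)^2F'(x)=(m-1)x^m-mx^{m-1}+1.$$
Only 0 and 1 are zeros of $\Phi'$, and neither is a zero of $F'$, so $F'$ has simple zeros. At such a zero $x$, the critical value $v=F(x)$ equals $mx^{m-1}$, and $\Phi(x)=0$ gives $x=m(v-1)/((m-1)v)$. So $v$ determines $x$.

A rational zero of $\Phi$ has numerator $\pm1$. The formula for $x$ therefore also shows that $v\ne3/4$ and $v\ne1/4$ when $m\ge4$.

(b) By (a), the Galois group of $F(x)-t$ over $\C(t)$ is a transitive group generated by transpositions, hence the full symmetric group. Over the splitting field of $g(y)-t$ it becomes a normal subgroup. This subgroup still contains a transposition, because some critical value of $F$ is not a critical value of $g$. It is therefore the whole group, and the curve is irreducible.

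Let the curve have genus $\gamma$ and $\nu$ places at infinity, and let $F$ and $g$ share $j$ critical values. The projection to $y$ has degree $m-1$. It ramifies over every simple root of $g(y)=v$, for every critical value $v$ of $F$. By the Riemann--Hurwitz formula,
$$2\gamma-2+\nu\ge(m-2)(n-1)-2j-(m-1)=(m-2)(n-2)-1-2j.$$
If $n=3$, the critical value of $g$ is $3/4$ or $1/4$, so $j=0$. If $n\ge4$, we use $j\le n-2$. In both cases the right side is positive. So $\gamma\ge1$ or $\nu\ge3$, and Siegel's theorem applies.

(c) Each of $g(y)=1$ and $F(x)=g(0)$ has a simple nonzero root. So the curve has a point at which $x$ has a simple zero and $y\ne0$, and a point with these roles reversed. Ramification at these two points shows that adjoining $(\pm x)^{1/d}$ and $(\pm y)^{1/d'}$ to its function field gives an extension of degree $dd'$. This proves (c).
\end{proof}

\begin{Lemma}
If $m=n\ge3$, $|T|,|U|\ge2$ and $T\ne U$, then (5) or (6) holds only when $m=3$ and $T+U=-1$.
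\end{Lemma}

\begin{proof}
Let $t\ge2$. Clearly $[m]_t\ge|[m]_{-t}|+2$. Also $[3]_{-t-1}=[3]_t$, and induction using $|[m+1]_{-t-1}|\ge(t+1)|[m]_{-t-1}|-1$ gives $|[m]_{-t-1}|\ge[m]_t+2$ for $m\ge4$. So along $T=-2,2,-3,3,\dots$ the number $|[m]_T|$ grows by at least 2 at each step, except for these ties when $m=3$. But (5) or (6) makes $|[m]_T|$ and $|[m]_U|$ differ by at most 1.
\end{proof}

It has been known since Shorey \cite{Sh1} that bounds for linear forms in logarithms improve greatly when the numbers are close to 1. We need a version in which each number has its own measure of closeness, and some are not close to 1 at all. The proof uses Laurent's interpolation determinants \cite{La} and Philippon's zero estimate.

\begin{Lemma}
For every $k\ge0$ there is a constant $C_k$ with the following property. Let $\beta,\alpha_1,\dots,\alpha_k$ be positive rationals, and let $\omega_1,\dots,\omega_k$ be rationals with common denominator $K$. Let $R\ge\max(2,\log K)$, $H\ge1$ and $w_1,\dots,w_k\in[1,H]$ satisfy
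$$h(\beta)\le RH,\quad |\omega_i|h(\alpha_i)\le RH,\quad h(\alpha_i)\le Rw_i,\quad |\log\alpha_i|\le Re^{-w_i}. \eqno{(8)}$$
If $\Lambda=\log\beta-\sum\omega_i\log\alpha_i$ is not zero, then $\log|\Lambda|\ge-R^{C_k}H$.
\end{Lemma}

\begin{proof}
We use induction on $k$. For $k=0$ we have $|\log\beta|\ge e^{-h(\beta)}$. Let $k\ge1$; implied constants depend only on $k$. Since $R$ may be replaced by any larger number bounded by a fixed power of $R$, we take $R$ to be a large integer. Replacing $\beta$ by $\beta\prod\alpha_i^{-\lfloor\omega_i\rfloor}$, and enlarging $R$ again, we may assume $0\le\omega_i<1$. By induction we may assume $\alpha_1\ne1$. Put
$$D_0=R^{2k},\quad Z=RD_0,\quad J=Z^{k+1},\quad L=JH,\quad L_i=\lceil L/w_i\rceil,\quad D_i=ZL_i$$
for $1\le i\le k$. Then $L_i\ge J$ and $L\le L_iw_i\le2L$. For $\mu=(\mu_0,\dots,\mu_k)\in\Z^{k+1}$ define
$$x_i(\mu)=\mu_i+\mu_0\omega_i,\qquad
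\psi(\mu)=\beta^{\mu_0}\prod\alpha_i^{\mu_i}=e^{\mu_0\Lambda}\prod\alpha_i^{x_i(\mu)}.$$
Let $\Sigma$ be the set of points $(x(\mu),\psi(\mu))$ of $G=\G_a^k\times\G_m$ with $0\le\mu_0\le J$ and $0\le\mu_i\le L_i$. Let $\Sigma'$ be the set of sums, in $G$, of $k+1$ elements of $\Sigma$.

{\it Case 1: some nonzero polynomial, of degree at most $D_i$ in $x_i$ and $D_0$ in $\psi$, vanishes on $\Sigma'$.}

By Philippon's theorem \cite[Th\'eor\`eme 2.1]{Ph}, there is then a connected algebraic subgroup $G'\ne G$ with
$$\#\big((\Sigma+G')/G'\big)\,\mathcal H(G')\ll D_0D_1\cdots D_k,$$
where $\mathcal H(G')$ is the degree of the closure of $G'$ in $(\mathbb P^1)^{k+1}$ with respect to the multidegree $(D_1,\dots,D_k,D_0)$. We have $G'=V\times\{1\}$ or $V\times\G_m$ for a subspace $V$ of $\C^k$. Choose $I$ so that the unit vectors $\e_i$, $i\in I$, form a basis of $\C^k/V$, with $\prod_{i\in I}w_i$ as large as possible. Then $V$ projects isomorphically onto the coordinates outside $I$, so $\mathcal H(G')\ge\prod_{1\le i\le k,\,i\notin I}D_i$. As $R$ is large,
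$$\#\big((\Sigma+G')/G'\big)\le J\prod_{i\in I}L_i. \eqno{(9)}$$
If $I$ were empty, then $G'=\C^k\times\{1\}$ and $\psi$ would take at most $J$ values on $\Sigma$, contrary to $\alpha_1\ne1$. Fix $\iota\in I$. Let $\phi$ be the linear form which vanishes on $V$ and on the $\e_i$ with $i\in I\setminus\{\iota\}$, and has $\phi(\e_\iota)=1$.

The box $\{\sum_{i\in I}\mu_i\e_i:0\le\mu_i\le L_i\}$ injects into $\C^k/V$. Consider its translates by $t\mathbf v$, $0\le t\le J$, where $\mathbf v$ is one of
$$\omega=(\omega_1,\dots,\omega_k),\qquad \e_\nu,\qquad \lfloor L_\nu/J\rfloor\e_\nu\qquad(\nu\notin I).$$
By (9), two of these translates meet modulo $V$. So for some $1\le t\le J$ the number $t\phi(\mathbf v)$ is an integer of absolute value at most $L_\iota$. Hence $\phi(\omega)$ and all $\phi(\e_\nu)$ are rational, with a common denominator $d\le J^k$, and for $\nu\ne\iota$
$$|\phi(\e_\nu)|\le2JL_\iota/L_\nu\le4Jw_\nu/w_\iota.$$
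If $\phi(\e_\nu)\ne0$, then $\nu$ can replace $\iota$ in $I$, so $w_\nu\le w_\iota$. With the integers $c_0=d\phi(\omega)$ and $c_\nu=d\phi(\e_\nu)$ we have
$$d\Lambda=\log(\beta^d\alpha_\iota^{-c_0})-\sum_{\nu\ne\iota}\omega_\nu\log(\alpha_\nu^d\alpha_\iota^{-c_\nu}).$$
By the bounds just found, this form satisfies (8) with the same $H$ and $w_\nu$, and with $5kJ^{k+1}R$ in place of $R$. The induction hypothesis completes Case 1.

{\it Case 2: there is no such polynomial.}

Form the matrix with entries
$$\psi(\mu)^\sigma\prod_{i=1}^k\binom{Kx_i(\mu)}{\tau_i},$$
with rows indexed by $0\le\sigma\le D_0$, $0\le\tau_i\le D_i$, and columns by $0\le\mu_0\le(k+1)J$, $0\le\mu_i\le(k+1)L_i$. Its rows are independent, so it has a nonzero minor $\Delta$ of order $M=\prod_{i=0}^k(D_i+1)$. Put $\Theta=RZL$ and $\Omega=R\Theta/4$. The binomial coefficients are integers and $h(\psi(\mu))\ll RL$, so
$$\log|\Delta|\ge-O(M\Theta).$$

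Suppose $|\Lambda|\le e^{-\Omega}$. Row operations which preserve $\Delta$ turn the entries into $e^{\sigma\mu_0\Lambda}f_{\sigma,\tau}(x(\mu))$, where
$$f_{\sigma,\tau}(x)=\prod_i\frac{(Kx_i)^{\tau_i}}{\tau_i!}\,\alpha_i^{\sigma x_i}.$$
We have $0\le x_i(\mu)\le X_i:=2(k+1)L_i$. On the polydisc $|x_i|\le X_ie^{w_i}$, (8) gives
$$\log|f_{\sigma,\tau}|\le\sum_i\big(D_i(\log K+w_i)+X_i+D_0RX_i\big)\ll\Theta.$$
By Cauchy's inequality, the Taylor term of $f_{\sigma,\tau}$ with exponent $\kappa$ is at most $e^{O(\Theta)-w\cdot\kappa}$ in absolute value at $x(\mu)$. So the terms with $w\cdot\kappa>\Omega$ contribute at most $e^{O(\Theta)-\Omega/2}$ to an entry. The same bound holds for the error made by omitting $e^{\sigma\mu_0\Lambda}$. The number of remaining exponents $\kappa$ is at most
$$\prod_i\frac{2\Omega}{w_i}=2^{-k}D_0\prod_i\frac{ZL}{w_i}\le\frac M2.$$
Our square matrix is thus the sum of a matrix of rank at most $M/2$ with entries bounded by $e^{O(\Theta)}$, and a matrix with entries bounded by $e^{O(\Theta)-\Omega/2}$. Expanding by multilinearity, and using $\log M\ll\Theta$, we get $\log|\Delta|\le O(M\Theta)-M\Omega/4$. Hence $\Omega\ll\Theta$, which is false for large $R$. Therefore $\log|\Lambda|>-\Omega=-R^2ZJH/4$.
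\end{proof}

\begin{Lemma}
Let the pairs $(A,P)$ and $(U,U^n)$ satisfy (2) or (3), where $|A|>1$ and all prime factors of $A$ lie in the finite set $\cS$. If $|A|\le4$ or $|P|\ge|A|^3$, then $n$ is bounded in terms of $\cS$.
\end{Lemma}

\begin{proof}
Constants here depend only on $\cS$. Suppose $K=n-1$ is large. By (4a) or (4b), $(U-1)P\mp(A-1)U^n$ is a nonzero integer of absolute value at most $|AU|+1$. So
$$\Lambda=K\log|U|-\log|P/A|-\log(1-1/U)+\log(1-1/A)$$
satisfies $0<|\Lambda|\ll|U|^{-K}$. In particular $|P/A|\asymp|U|^K$.

Factor the integer $|P/A|$ into primes and apply Lemma 6 to $\Lambda/K$, with $\beta=|U|$, $R=\log K$ and $H=1+\log|AU|$. The $\alpha_i$ are the primes of $\cS$, each with $w_i=1$, and the numbers $1-1/U$ and $1-1/A$, with $w_i=1+\log|U|$ and $1+\log|A|$. We obtain $K\log|U|\ll(\log K)^C\log|AU|$, and hence
$$K\log|U|\ll(\log K)^C\log|A|.$$
Thus $|A|$ is large. So $A^2\le|P/A|$, which gives $|\Lambda|\ll A^{-2}$. It follows that $\Lambda'=\Lambda-\log(1-1/A)$ satisfies $|\Lambda'|\asymp1/|A|$. Apply Lemma 6 to $\Lambda'/K$, now with $H=1+\log|U|$, to get
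$$\log|A|\ll(\log K)^C\log|U|.$$
Together these give $K\ll(\log K)^{2C}$.
\end{proof}

\begin{Lemma}
Let the pairs $(A,P)$ and $(U,U^n)$ satisfy (2) or (3), with $|A|>1$ and $n\ge3$. Unless they belong to class (iv), $|P|$ and $|U|$ are bounded in terms of $A$ and $n$.
\end{Lemma}

\begin{proof}
We have $P=f(U)$, where $f=1+(A-1)g$. By a theorem of Schinzel and Tijdeman \cite{ST}, if $f\in\Z[y]$ has at least two distinct zeros, then $|f(U)|=a^m$ with integers $U$ and $a>1$ bounds $m$ effectively in terms of $f$. For $n\ge4$, our $f$ has two distinct zeros by Lemma 4(a). For $n=3$ the equation is
$$4P=(A-1)(2U+1)^2+3A+1\quad\hbox{or}\quad 4P=-(A-1)(2U+1)^2+A+3. \eqno{(10)}$$
A double zero occurs only in the second equation, with $A=-3$. Then $P=(2U+1)^2$, which is class (iv).
\end{proof}

\section{The case of three solutions}

\begin{Theorem}
With the exception of finitely many effectively computable families, every anomalous triple, or its associate, lies in the family defined by pairs $(T,T^m)$ and $(U,U^n)$, where $|T|,|U|\ge2$, $m>n\ge3$, and (5) or (6) holds.

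Conversely, every such solution of (5) or (6) gives an anomalous family, except for the solutions of (6) with $(T,n)=(-3,3)$, which belong to class (iv). Different solutions give different families.
\end{Theorem}

The main step is to show that $\lambda$ is an integer. A related divisibility property of the exponents is proved, under additional hypotheses, in \cite[Section 2]{SS3}.

\begin{Lemma}
Let two pairs satisfy (2) or (3), with $1<|A|<|P|$ and $1<|B|<|Q|$. If $\lambda(A,P)$ is not an integer, then $|P|$ and $|Q|$ are bounded by an absolute constant.
\end{Lemma}

\begin{proof}
Let $a,b$ be the reduced bases, and let $q>1$ be the common denominator of $\lambda(A,P)$ and $\lambda(B,Q)$. We first show that it is enough to bound $a$ and $b$. We have $A\ne B$, since otherwise (3) holds and (4b) gives $P+Q=A+1$, which is impossible modulo $A$. By Lemma 2, $f'A\mp fB=f'\mp f$ with $1\le f\le a+1$ and $1\le f'\le b+1$. The right side is not zero, as $A\ne B$. So Lemma 3 bounds $A$ and $B$ in terms of $a$ and $b$. Applied to (4a) or (4b), it then bounds $P$ and $Q$.

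Suppose, then, that $\max(a,b)$ is large. By Lemma 2, so are $q$, $|A|$ and $|B|$. Write $P=TA^j$ and $Q=UB^i$ with $i,j\ge1$, $1\le|T|<|A|$ and $1\le|U|<|B|$. Since $q>1$, neither $T$ nor $U$ is 1. So $(T,A)$ and $(U,B)$ are pairs, again with reduced bases $a$ and $b$. We have
$$\lambda(A,P)=T[j]_A+\frac{T-1}{A-1},\qquad\lambda(B,Q)=U[i]_B+\frac{U-1}{B-1}. \eqno{(11)}$$
The two fractions have absolute values at most $1/a+O(1/q)$ and $1/b+O(1/q)$, whose sum is less than 1.

If (2) holds, the two fractions must therefore be equal. Then $(T,U)$ is a fourth point on the line (4a), and (C) bounds $a$ and $b$.

It remains to exclude (3). More generally, we exclude
$$\lambda(A,P)+\lambda(B,Q)=\eta,\qquad\eta\in\{0,1\}.$$
By (11) this equation splits into
$$T[j]_A+U[i]_B=\eta,\qquad z:=\lambda(T,A)=-\lambda(U,B). \eqno{(12)}$$
If $|T|,|U|>1$ and $z\notin\Z$, we start again with the smaller pairs $(T,A)$, $(U,B)$ and with $\eta=0$. This process stops, so we may assume that $T=-1$, or $U=-1$, or $z\in\Z$. In each case $2z\in\Z$, and by (11) $q=|z|$ or $2|z|$.

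By Lemma 2, either $|T|\le9$ or $A$ is a power of $T$. If $A=T^2$, then $z=T+1$, and we put $T'=-1$. Otherwise $|T|\ll q^{1/2}$, and we put $T'=T$. In both cases $T'\equiv T\pmod q$. Define $U'$ in the same way. From (12),
$$|A|\asymp q|T|,\qquad|B|\asymp q|U|,\qquad|A|^j\asymp|B|^i. \eqno{(13)}$$

The number $(B-1)P+(A-1)Q$ equals $AB-1$ or $A+B-2$. It is not zero. Indeed, if it were, then $A+B=2$ and $P=Q$, so $|A|$ and $|B|$ would be powers of one integer and the smaller would divide 2. Since $|A|,|B|\le(q+1)^2$, Lemma 3 gives $i,j\ll(\log q)^4$. Now reduce the first equation of (12) modulo $q$, using $A\equiv B\equiv1$. Both sides of the resulting congruence are small compared with $q$, so
$$T'j+U'i=\eta.$$

This excludes $A=T^2$ and $B=U^2$ holding together. If only the first holds, then $Ui=j+\eta$, so $U\ge2$ and $j\ge i$. But $|A|\asymp q^2$ and $|B|\ll q^{3/2}$, contradicting (13). The case in which only the second holds is symmetric. Thus $Tj+Ui=\eta$, and $T$ and $U$ have opposite signs.

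Suppose $i\ne j$, say $j>i$. Then $U\ne-T$, because $T(j-i)=\eta$ would force $T=1$. From $(|U|-|T|)i=|T|(j-i)\pm\eta$ we get $1\le|U|-|T|\le2|T|(j-i)/i$. Hence
$$\frac{|U-1|}{|T-1|}\le1+\frac{|U|-|T|+2}{|T|/2}\le1+\frac{12(j-i)}i.$$
By (12), the left side is $|B/A|(1+O(1/q))$. So (13) gives $|A|^{j-i}\ll|B/A|^i\ll e^{12(j-i)}$, which is impossible for large $|A|$.

Therefore $i=j$ and $T+U=\eta$. If $\eta=0$, then $|T|=|U|>1$, since neither $T$ nor $U$ is 1. If $\eta=1$, then $i=j=1$, and $|T|,|U|>1$ because $|P|>|A|$ and $|Q|>|B|$. So $|T|\ge a$ and $|U|\ge b$. As $|T|$ and $|U|$ differ by at most 1, both are large. Hence $A=T^k$ and $B=U^l$, with $[k]_T+[l]_U=0$. Modulo $T$, this gives $T\mid2$ if $\eta=0$ and $T\mid l+1$ if $\eta=1$. So $\eta=1$ and $l\ge|T|-1$. But (12) now gives $(U-1)T^k+(T-1)U^l=-1$, so that $l\ll(\log|T|)^4$ by Lemma 3. This contradiction proves the lemma.
\end{proof}

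\begin{proof}[Proof of Theorem 1]
Number an anomalous triple as in Lemma 1. Divide the three numbers $\alpha_i$ by one of least absolute value, and do the same with the $\beta_i$. By Observation 1, the family is defined by two pairs satisfying (2) or (3), with $|A|<|P|$ and $|B|<|Q|$. Since class (i) is excluded, $|A|,|B|>1$. By Lemma 9 we may assume that $\lambda(A,P)$ and $\lambda(B,Q)$ are integers. By Lemma 2, either $P$ is a power of $A$ or $|A|\le4$, and similarly for $(B,Q)$.

If $|A|,|B|\le4$, Lemma 3 bounds $P$ and $Q$. So by symmetry we may assume $Q=B^n$, where $n\ge3$ since class (ii) is excluded. If $|A|\le4$, Lemmas 7 and 8 bound $n$, $P$ and $B$. Otherwise $P=A^m$ with $m\ge3$. We have $A\ne B$, as at the start of the proof of Lemma 9. Since class (iii) is excluded, Lemma 5 gives $m\ne n$. Passing to the associate if necessary, we have $m>n$.

For the converse, the pairs $(T,T^m)$ and $(U,U^n)$ satisfy (2) or (3). The three $|\alpha_i|$ are distinct, as are the three $|\beta_i|$, so by Observation 1 the family determines the two pairs. Since $m>n\ge3$, the only one of (i)--(v) to which they can belong, in either order, is (iv), with $(T,n)=(-3,3)$ in (6). By (10), all such solutions do belong to (iv).
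\end{proof}

\section{The case in which one base is composed of given primes}

Together with Theorem 1 and (C), the following theorem gives the first paragraph of the Main Result.

\begin{Theorem}
Let $\cS$ be a finite set of primes. Outside class (iv), equations (5) and (6) have only finitely many solutions with $|T|,|U|\ge2$ and $m>n\ge3$ in which at least one of $T$ and $U$ has all its prime factors in $\cS$.
\end{Theorem}

Lemma 7 bounds the exponent of the unrestricted base. For the other exponent we need a variant of Ridout's theorem \cite{Ri} in which the number being approximated moves. It need not stay in a fixed number field, as it does in Vojta's theorem \cite{Vo}. We follow Roth's method, using two variables for each approximation, and count conditions by means of filtrations, in the manner of Faltings and W\"ustholz \cite{FW}.

We use Roth's lemma in the following form \cite[Lemma 6.3.7]{BG}. Let $G\ne0$ be a polynomial in $\ell$ variables, of partial degrees at most $n_1,\dots,n_\ell$, with integer coefficients bounded by $e^{h_0}$. Let $\gamma_1,\dots,\gamma_\ell$ be rational and let $0<\delta\le1/2$. Suppose that $n_{i+1}\le\delta n_i$ and $n_ih(\gamma_i)\ge\delta^{-1}(h_0+4\ell n_1)$ for all relevant $i$. Then some derivative of $G$, of order $(\sigma_1,\dots,\sigma_\ell)$ with $\sum\sigma_i/n_i\le2\ell\delta^{1/2^{\ell-1}}$, is nonzero at $(\gamma_1,\dots,\gamma_\ell)$.

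\begin{Lemma}
Fix an integer $K\ge2$ and real numbers $\xi,c_0>0$ with $\xi^K\in\Z$. There is no sequence of integer triples $(T,W,Y)$, with $W,Y>0$ and all prime factors of $TW$ in $\cS$, such that $|T|\to\infty$, $\log W/\log|T|\to\infty$, and
$$0<\left|\frac YW\Big(1-\frac1T\Big)^{1/K}-\xi\right|\le\frac{c_0}{W^2}. \eqno{(14)}$$
\end{Lemma}

\begin{proof}
Suppose there is one. Choose an integer $k>48$, large in terms of $K$ and $\cS$. Choose $\delta\in(0,1/2]$ with $8kK^k\delta^{1/2^{2k-1}}\le1$. Below, $C$ denotes constants depending only on $k,K,\xi,c_0$. Select $k$ terms of the sequence so that $|T_1|$ is large in terms of all these data, and each of
$$\log|T_1|,\ \log W_1,\ \log|T_2|,\ \dots,\ \log|T_k|,\ \log W_k$$
is at least $2/\delta$ times the one before. Finally take $D$ very large, and put
$$d_\nu=\lfloor D/\log|T_\nu|\rfloor,\qquad l_\nu=\lfloor D/\log W_\nu\rfloor\qquad(1\le\nu\le k).$$

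We work with variables $t_\nu,x_\nu$, and set $z_\nu=x_\nu(1-t_\nu)^{1/K}$ and $y_\nu=z_\nu^K$. Let $\Pi$ be the point $t_\nu=1/T_\nu$, $x_\nu=Y_\nu/W_\nu$. At $\Pi$ the number $y_\nu$ is rational, and $0<|y_\nu-\xi^K|\le CW_\nu^{-2}$ by (14). Hence $h(y_\nu)\ge\log W_\nu$ there.

Let $\mathcal V$ be the space of real polynomials of degree at most $d_\nu$ in $t_\nu$ and $l_\nu$ in $x_\nu$, and let $M=\dim\mathcal V$. Each $F\in\mathcal V$ expands as a series in the monomials $\prod t_\nu^{i_\nu}(z_\nu-\xi)^{j_\nu}$. Give such a monomial the {\it weight} $\sum(i_\nu/d_\nu+2j_\nu/l_\nu)$, and give $F$ the least weight occurring in its expansion.

{\it Step 1: the polynomials of weight at least $5k/4$ have codimension $O(M/k)$ in $\mathcal V$.}

First consider a single $\nu$. Let $v_1\le v_2\le\cdots$ be the weights of the monomials $t_\nu^i(z_\nu-\xi)^j$. By Gaussian elimination, the polynomials in $t_\nu,x_\nu$ of the permitted degrees have a basis whose $n$th member has weight at least $v_n$. As $D\to\infty$, there are $(v^2/4+o(1))d_\nu l_\nu$ monomials of weight at most $v$. So the $v_n$ with $n\le(d_\nu+1)(l_\nu+1)$ lie in $[0,3]$, and their mean tends to $\int_0^12\sqrt u\,du=4/3$. Products of such basis elements, one for each $\nu$, form a basis of $\mathcal V$, and weights add. By Chebyshev's inequality, all but $O(M/k)$ of these products have weight at least $5k/4$.

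{\it Step 2: denominators.}

Call a monomial $\prod t_\nu^{i_\nu}x_\nu^{j_\nu}$ of $\mathcal V$ {\it admissible} if, for every $p\in\cS$,
$$\sum_\nu\Big((i_\nu-d_\nu/2)\,{\rm ord}_pT_\nu+(j_\nu-l_\nu/2)\,{\rm ord}_pW_\nu\Big)\log p\le\frac{kD}{16\,\#\cS}.$$
For a random monomial, the $2k$ terms on the left are independent, have mean zero, and are bounded by $D/2$. So all but $O_{\cS}(M/k)$ monomials are admissible. The values at $\Pi$ of all monomials which divide an admissible one have a common denominator at most $e^{17kD/16}$.

{\it Step 3: the auxiliary polynomial.}

We seek an integer combination $F$ of admissible monomials with weight at least $5k/4$. Each monomial of smaller weight gives a linear equation, and by Step 1 some $O(M/k)$ of these equations imply the rest. The coefficient of $t^{i+u}(z-\xi)^{j'}$ in $t^ix^j$ is
$$(-1)^u\binom{-j/K}{u}\binom j{j'}\xi^{j-j'}.$$
Here $K^{2u}\binom{-j/K}u$ is an integer, $|\binom{-j/K}u|\le2^{j+u}$, and only $u\le2kd_1$ occurs. Writing powers of $\xi$ in terms of $1,\xi,\dots,\xi^{K-1}$, we see that each equation follows from $K$ equations with integer coefficients bounded by $e^{Cd_1}$. As $k$ is large, there are at most $M/4$ equations in at least $M/2$ unknowns. Siegel's lemma gives a solution $F\ne0$ with coefficients bounded by $e^{Cd_1}$.

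{\it Step 4: a nonzero derivative.}

With $\zeta_1,\dots,\zeta_k$ running over the $K$th roots of unity, put
$$G=\prod_\nu(1-t_\nu)^{K^{k-1}l_\nu}\prod_{\zeta_1,\dots,\zeta_k}F(t_1,\zeta_1x_1,\dots,t_k,\zeta_kx_k).$$
Since $x_\nu^K=y_\nu/(1-t_\nu)$, this is a nonzero polynomial in $t_1,y_1,\dots,t_k,y_k$. Its coefficients are integers bounded by $e^{Cd_1}$, and its degrees in $t_\nu$ and $y_\nu$ are at most $2K^kd_\nu$ and $2K^kl_\nu$. At $\Pi$, both $d_\nu h(t_\nu)$ and $l_\nu h(y_\nu)$ are at least $D/2\ge\frac12d_1\log|T_1|$. So Roth's lemma applies. It gives a derivative of $G$ in the variables $(t,y)$ which is nonzero at $\Pi$, of an order $(\sigma,\rho)$ with
$$\sum_\nu(\sigma_\nu/d_\nu+\rho_\nu/l_\nu)\le1. \eqno{(15)}$$
Near $\Pi$, each map $z_\nu\mapsto y_\nu$ is invertible, and $G$ is $F$ times a holomorphic function. Hence $F$ also has a derivative in the variables $(t,z)$, of an order $(\sigma,\rho)$ satisfying (15), which is nonzero at $\Pi$. Let $F_1$ be this derivative divided by $\prod\sigma_\nu!\rho_\nu!$, and let $\theta\ne0$ be the value at $\Pi$ of
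$$F_1\prod_\nu\big(K^2(1-t_\nu)\big)^{\sigma_\nu}z_\nu^{\rho_\nu}.$$

{\it Step 5: the contradiction.}

In one pair of variables, the operation just described sends $t^ix^j=t^i(1-t)^{-j/K}z^j$ to
$$\binom j\rho x^j\sum_{u\le\min(i,\sigma)}(-1)^{\sigma-u}\binom iuK^{2\sigma}\binom{-j/K}{\sigma-u}t^{i-u}(1-t)^u.$$
This is an integer combination of monomials dividing $t^ix^j$. By Step 2,
$$|\theta|\ge e^{-17kD/16}.$$
On the other hand, by (15) every monomial in the expansion of $F_1$ has weight at least $5k/4-2$. Cauchy's inequality for $F$ on $|t_\nu|\le1/2$, $|z_\nu-\xi|\le1$ shows that the coefficient of $\prod t_\nu^{i_\nu}(z_\nu-\xi)^{j_\nu}$ in $F_1$ is at most $e^{Cd_1}4^{i_1+\dots+i_k}$ in absolute value. Since $|T_1|$ and $D$ are large, at $\Pi$ we have
$$4|t_\nu|\le\tfrac12e^{-0.9D/d_\nu},\qquad|z_\nu-\xi|\le\tfrac12e^{-1.8D/l_\nu}.$$
Summing the series, and using $Cd_1\le D$, we obtain
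$$|\theta|\le e^{Cd_1-0.9(5k/4-2)D}\le e^{3D-9kD/8}.$$
The two bounds give $k\le48$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Replace the condition $m>n$ by $m\ne n$, with $m,n\ge3$. By symmetry we may then assume that the prime factors of $T$ lie in $\cS$. Suppose there is an infinite sequence of distinct solutions outside class (iv). By Lemma 7 we may assume that $n$ and $g$ are fixed. Then $m\to\infty$ by Lemma 4(b), and $|T|\to\infty$ by Lemma 8.

Put $K=n-1$. We have $\pm g(U)=U^K+U^{K-1}+c_2U^{K-2}+\cdots$ with $c_2\in\{0,1\}$. So
$$|g(U)|=|U+1/K|^K\big(1+(\kappa+o(1))U^{-2}\big),\qquad\kappa=c_2-\frac{K-1}{2K}\ne0.$$
This equals $|[m]_T|=|T|^{m-1}(1-1/T)^{-1}(1-T^{-m})$. In particular $|T|^{m-1}\asymp|U|^K$, so $T^{-m}=o(U^{-2})$.

Write $|T|^{m-1}=w_0W^K$ with $w_0$ free of $K$th powers. Only finitely many $w_0$ are possible, so we may assume $w_0$ is fixed. Then $W\asymp|U|$ and $\log W/\log|T|\to\infty$. With $Y=|KU+1|$ and $\xi=Kw_0^{1/K}$ we obtain
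$$\Big(\frac YW\Big)^K\Big(1-\frac1T\Big)=\xi^K\big(1-(\kappa+o(1))U^{-2}\big).$$
Thus (14) holds from some point on, contrary to Lemma 10.
\end{proof}

\section{The case of unrestricted $a$ and $b$}

\begin{Theorem}
For every $\varepsilon>0$ and $X\ge3$, the number of anomalous triples in basic form with $\max(a,b)\le X$ is $O_\varepsilon(X^\varepsilon)$.
\end{Theorem}

\begin{proof}
By Theorem 1 and symmetry, it is enough to count solutions of (5) and (6) with $m,n\ge3$, $m\ne n$ and $|T|\le|U|$, where $T=\pm a^d$, $U=\pm b^{d'}$, and $a,b\le X$ are not perfect powers. Put $\ell=\log X$ and $E=2\log|T^mU^n|$. We first bound $E$.

If $a=b$, then (6) fails modulo $a$, while (5) gives $T[m-1]_T=U[n-1]_U$ and hence $|T|=|U|$. It follows that $|T|^{m-1}\ne|U|^{n-1}$, whether or not $a=b$. The quotient of these two numbers is $1+O(1/|T|)$, so by (7)
$$\log|T|\ll\ell^2\log E.$$
Next, $|T|^m/(|T-1|\,|U|^{n-1})=1+O(1/|U|)$. The left side can equal 1 only if $T=2$ and $a=b$, in which case $|U|=2$. So (7) gives
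$$\log|U|\ll\ell^2\log|T|\log E\ll\ell^4(\log E)^2.$$
Finally, Lemma 3 applied to (4a) or (4b) gives $E\ll(\log|U|)^4$. Therefore $E\ll\ell^{17}$.

There are thus $O(\ell^{68})$ choices of $d,d',m,n$, the signs and the equation. By Lemma 4(c), each choice places $(a,b)$ on an irreducible plane curve of degree
$$D=\max\big(d(m-1),d'(n-1)\big)\ll\ell^{17}.$$
We separate small and large degrees, as Chen and Liu \cite{CL} do for lengths of repunits. By Lemma 4(b), the curves with $D\le2/\varepsilon$ contribute $O_\varepsilon(1)$ solutions in all. For the others we use the uniform Bombieri--Pila bound of Castryck, Cluckers, Dittmann and Nguyen \cite[Theorem 3]{CCDN}: an irreducible plane curve over $\mathbb Q$ of degree $D$ has $O(D^3X^{1/D}(\log X+D))$ integer points in $[-X,X]^2$, with an absolute constant. These curves therefore contribute $O(X^{\varepsilon/2}\ell^{136})$ solutions.
\end{proof}

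That the $abc$ conjecture implies finiteness for Goormaghtigh's equation is known from work of Shorey; see \cite{LS}. By Theorem 1, an argument of the same kind covers all anomalous triples.

\begin{Theorem}
If the $abc$ conjecture is true, there are only finitely many anomalous families.
\end{Theorem}

\begin{proof}
By Theorem 1 and Lemma 4(b), it is enough to bound $m$ in the solutions of (5) and (6) with $m>n\ge3$ outside class (iv). We have $|T|^{m-1}\asymp|U|^{n-1}$, and so $|T|\ll|U|$. We use the conjecture with exponent $13/12$. After removing common factors, it shows that nonzero integers with $n_1+n_2=\tau$ satisfy
$$|n_1|\ll\big(|\tau|\,{\rm rad}(n_1n_2)\big)^{13/12}.$$

Let $n\ge4$. From (4a) or (4b) we get $|T||U|^n\ll|TU|^{13/4}$, and hence $|U|^{n-7/2}\ll T^2$. Since $n-7/2\ge(n-1)/6$, this gives $|T|^{(m-1)/6}\ll T^2$, which bounds $m$.

Let $n=3$, and use (10) with $A=T$ and $P=T^m$. Here $\tau=3T+1$ or $T+3$ is not zero. So $|T|^m\ll(|T|^3|U|)^{13/12}$, and $|U|\asymp|T|^{(m-1)/2}$ again bounds $m$.
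\end{proof}

\noindent
{\it Comment on effectivity:} The exceptional families in Theorem 1 can be computed in principle, though we have not listed them. Theorems 2 and 3 depend on Siegel's theorem, and Theorem 2 also on Roth's method, so their proofs give no effective bounds.

\end{document}
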